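# The hardness of routing in Beneš networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Beneš network can realize every permutation of its $N$ inputs. The routing problem asks for switch settings that realize a given permutation. Since 1981 the best bounds known for this problem have been $O(\log^2 N)$ parallel time and $O(\log^2 N)$ space. In this paper we determine its complexity. Routing is complete for $\mathsf{AC}^1(\mathsf L)$, the class of problems solved by $O(\log n)$ consecutive logspace computations, and in particular it is hard for $\mathsf{NC}^2$. The hardness holds whichever valid settings are returned. Routing in $o(\log^2 N)$ space would therefore improve Savitch's theorem, and routing in $O(\log N)$ time on a CRCW PRAM would give $\mathsf{AC}^1=\mathsf{NC}^2$. The problem remains hard for every fixed switch size, and even if $N^{1-\delta}$ packets may be delivered to wrong outputs, for any constant $\delta>0$.

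## 1 Introduction

Many systems have to rearrange data through a fixed pattern of wires. The classical example is a telephone exchange, which must connect callers to receivers in any order using few switches. The same task arises in the interconnect of a parallel computer.

It also arises in software. The Classic McEliece cryptosystem applies a secret permutation as a fixed sequence of conditional swaps, controlled by precomputed bits (see [4]). Succinct data structures store such bits in order to evaluate both a permutation and its inverse [13].

The standard solution is the *Beneš network* [3,19]. With $2\times2$ switches it has $2\log N-1$ columns of $N/2$ switches, which is within a factor $1+o(1)$ of the $\log N!$ switches that any such network needs. Before the network can be used, one has to solve the following problem:

> **Routing.** Given a permutation $\pi$ of $\{0,\dots,N-1\}$, find any switch settings that connect input $i$ to output $\pi(i)$ for all $i$.

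The looping algorithm [16,19] does this in $O(N\log N)$ sequential time. Lev, Pippenger and Valiant [12] and Nassimi and Sahni [15] gave parallel versions that take $O(\log^2N)$ time, and the same method runs in $O(\log^2N)$ space. Setting up the network thus takes a factor $\log N$ longer than sending data through it. Whether this factor can be removed has remained open. To our knowledge, no earlier result gave evidence even against a logspace algorithm.

The difficulty in proving hardness is that a permutation can have exponentially many routings. It is not enough to show that the output of the looping algorithm is hard to compute, because another algorithm may choose different settings. We construct permutations for which *every* routing carries out a prescribed computation.

**Our Contribution.** We obtain the following results (see also Table 1).

1. For every fixed switch size $r\ge2$, two levels of the network can be forced to perform an arbitrary logspace computation and to pass its whole output to the next two levels (Theorem 1).
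2. Routing is therefore hard for $\mathsf{AC}^1(\mathsf L)$, which contains $\mathsf{NC}^2$. When $r$ is a power of two, as in the standard network, routing is complete for this class (Theorem 2).
3. Routing remains hard if only the first $\delta\log_r N$ columns are requested, or if $N^{1-\delta}$ packets may be misdelivered (Theorem 3).

The resulting lower bounds are conditional. Routing takes polynomial time, so an unconditional superlogarithmic space bound would separate $\mathsf L$ from $\mathsf P$.

**Table 1.** Consequences of faster routing with $2\times2$ switches.

| Resource | Known bound | Hypothetical bound | Consequence (this paper) |
|---|---|---|---|
| Space | $O(\log^2N)$ | $o(\log^2N)$ | $\mathsf{NL}$ and $\mathsf{NC}^2$ in space $o(\log^2n)$ |
| Space | $O(\log^2N)$ | $O(\log N)$ | $\mathsf L=\mathsf{NL}=\mathsf{NC}^2$ |
| EREW or CREW time | $O(\log^2N)$ | $o(\log^2N)$ | transitive closure and determinant in time $o(\log^2n)$ |
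| CRCW time | $O(\log^2N)$ | $O(\log N)$ | $\mathsf{AC}^1=\mathsf{NC}^2$ |

**Related Work.** Faster routing has been obtained by restricting the permutations or by changing the network. Several structured families of permutations route themselves through the Beneš network in $O(\log N)$ steps [14]. Jan and Oruç [10] trade network size against routing time. The AKS sorting network [1] and the nonblocking network of Arora, Leighton and Maggs [2] route all permutations in $O(\log N)$ steps. Both use expanders and have size $O(N\log N)$ with larger constants.

The closest work in complexity theory is that of Cook and McKenzie [8], who proved that basic questions about the cycles of a permutation are complete for $\mathsf L$. Such questions correspond to a single level of the looping algorithm. Section 3.4 uses their idea of turning a computation forest into cycles, in the form of Dénes's observation on products of transpositions [9]. The decomposition of $\mathsf{NC}^2$ into logarithmically many shallow layers is also known [20].

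## 2 Notation and preliminaries

We fix $r\ge2$, and constants may depend on $r$. A *switch* connects its $r$ inputs to its $r$ outputs by any permutation. The network $B_d$ has $N=r^d$ inputs and $N$ outputs, numbered from $0$.

The network $B_1$ is a single switch. For $d>1$, the network $B_d$ consists of a column of $N/r$ input switches, then $r$ copies of $B_{d-1}$, then a column of $N/r$ output switches. Input switch $j$ receives inputs $rj,\dots,rj+r-1$ and has one wire to input $j$ of each copy. The output side is symmetric.

*Packet* $i$ starts at $i$ and ends at $\pi(i)$. A *block of height $t$* is a set $\{jr^t,\dots,(j+1)r^t-1\}$. Permutations are composed from right to left, and fixed points count as cycles.

A *branching program* is a directed acyclic graph with a start vertex and exactly two sinks, *accept* and *reject*. Every other vertex has two outgoing arcs, labelled $y_i$ and $\neg y_i$ for some variable $y_i$. The program outputs 1 if the arcs with true labels lead from the start to *accept*. Each output bit of a logspace function has a polynomial-size branching program that can be constructed in logspace, namely the configuration graph of a clocked machine.

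Our PRAMs have polynomially many processors and $O(\log n)$-bit words. Every logspace function can be computed in $O(\log n)$ time on an EREW PRAM [11]. Circuits are logspace-uniform and have polynomial size.

The class $\mathsf{AC}^1(\mathsf L)$ consists of the languages decided by circuits of depth $O(\log n)$ with NOT gates, unbounded fan-in AND and OR gates, and gates for a fixed language in $\mathsf L$. We use the following standard description of it.

**Lemma 1.** *A language $A$ is in $\mathsf{AC}^1(\mathsf L)$ if and only if there are a constant $c$, a logspace function $G$ whose output length depends only on its input length, and a length-preserving logspace function $F$, such that*
$$x\in A\iff\text{the first bit of }F^m(G(x))\text{ is }1,\qquad m=c\lceil\log(|x|+2)\rceil.$$
*Moreover, $\mathsf{NC}^2\subseteq\mathsf{AC}^1(\mathsf L)$.*

*Proof.* Given $F$ and $G$, use one layer of gates for $G$ and one for each application of $F$.

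Conversely, let $G(x)$ list a value for every gate, output gate first, followed by the circuit itself. The input gates hold $x$ and all other gates hold 0. Let $F$ re-evaluate all non-input gates simultaneously. Once the number of updates reaches the depth of the circuit, all values are correct and remain so.

For a circuit of fan-in two and depth $O(\log^2n)$, let $F$ perform $\lceil\log n\rceil$ such updates at once. Each new value is then a formula of depth $O(\log n)$ in the old values, and can be evaluated in logspace [5]. ∎

## 3 Forcing a routing to compute

We first review the looping algorithm and isolate a property shared by all routings. We then introduce a small programming language that every routing can be forced to execute, and write logspace computations in it.

### 3.1 The looping algorithm

Form a bipartite multigraph on the input and output switches of $B_d$, with one edge for each packet. This graph is $r$-regular. Setting the two outer columns amounts to splitting it into $r$ perfect matchings, one for each copy of $B_{d-1}$.

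For $r=2$ the graph is a union of even cycles. The looping algorithm colours the edges of each cycle alternately and then recurses in both copies. The colour of an edge can be found in logspace: walk around its cycle and compute the parity of its distance from the least-numbered edge.

If $r$ is a larger power of two, pair the edges at every vertex and colour the resulting closed trails alternately. This halves the degree, and $\log r$ repetitions give the matchings. In either case, one level of the recursion is a logspace computation.

Now let $r$ be arbitrary, take *any* routing of $\pi$, and mark one packet. For $0\le t<d$, let $S_t$ be the set of packets that pass through the same copy of $B_{d-t}$ as the marked packet. These sets have the following property.

> **(P)** We have $S_0\supseteq S_1\supseteq\dots\supseteq S_{d-1}$, and all these sets contain the marked packet. In every block of height $t$, exactly one packet of $S_t$ starts and exactly one ends.

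To see this, note that a packet $i\in S_t$ enters its copy of $B_{d-t}$ at input $\lfloor i/r^t\rfloor$ and leaves it at output $\lfloor\pi(i)/r^t\rfloor$. Every wire of the network carries exactly one packet, which gives (P). We will use no other property of routings.

### 3.2 Cycle programs

The state of a *cycle program* is a permutation $\mu$ of a finite set $V$, which is initially empty. The program is a fixed list of instructions of three kinds.

1. $\mathsf{new}(v)$ adds an element $v$ to $V$ and sets $\mu(v)=v$.
2. $\mathsf{compose}(\beta)$ replaces $\mu$ by $\beta\mu$, where $\beta$ is an explicitly given permutation of $V$.
3. $\mathsf{sweep}(K,E)$ takes two explicitly given disjoint lists of elements. Each cycle of $\mu$ that meets $K$ is *kept* unchanged. Each cycle that meets $E$ is *erased*, meaning that all its elements become fixed points. Each remaining cycle is either kept or erased, at the choice of an adversary.

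A program is *safe* if, whatever the adversary does, the elements listed in each sweep lie on pairwise distinct cycles when that sweep is reached.

### 3.3 From programs to permutations

We now turn a safe program with $T$ sweeps into a permutation $\pi$. Each sweep will use one level of the network, and the other instructions will use none.

We build an input forest and an output forest, whose nodes we call *ports*. Each port has a height. It is either a leaf or has $r$ ordered children of height one less. Leaves are created in *fresh pairs*, each consisting of an input leaf and an output leaf of the same height, which need not be zero.

After $t$ sweeps, all roots have height $t$. They are named $\mathrm{in}(v)$ and $\mathrm{out}(v)$ for $v\in V\cup\{\star\}$, where $\star$ is an extra element that is always a fixed point. We begin with a fresh pair $\mathrm{in}(\star),\mathrm{out}(\star)$ of height 0.

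For $\mathsf{new}(v)$ we add a fresh pair $\mathrm{in}(v),\mathrm{out}(v)$ of the current height. For $\mathsf{compose}(\beta)$ we rename $\mathrm{out}(v)$ as $\mathrm{out}(\beta(v))$, for all $v\in V$ at once.

Consider next a sweep at height $t$, with $K=(k_1,\dots,k_p)$ and $E=(e_1,\dots,e_q)$. Put $k_0=\star$. Add a temporary fixed point $e_0$, with a fresh pair $\mathrm{in}(e_0),\mathrm{out}(e_0)$ of height $t$. Let $U=V\cup\{k_0,e_0\}$, and define a bijection
$$\lambda:U\setminus\{k_p,e_q\}\to U\setminus\{k_0,e_0\}$$
by $\lambda(k_i)=k_{i+1}$, $\lambda(e_i)=e_{i+1}$, and $\lambda(u)=u$ for all other $u$. We group the roots under new parents as follows.

- For each $u\in U\setminus\{k_p,e_q\}$, create $r-1$ fresh pairs of height $t$. Their output leaves and $\mathrm{out}(u)$ get a common parent. Their input leaves and $\mathrm{in}(\lambda(u))$ get a common parent. We call this the *link* of $u$.
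- Create $r-2$ further fresh pairs of height $t$. Their input leaves get a common parent with $\mathrm{in}(k_0)$ and $\mathrm{in}(e_0)$. Their output leaves get a common parent with $\mathrm{out}(k_p)$ and $\mathrm{out}(e_q)$.

The new roots are named by three rules, which give each of them exactly one name.

- The parent of $\mathrm{in}(v)$ becomes $\mathrm{in}(v)$, for $v\ne e_0$.
- The parent of $\mathrm{out}(v)$ becomes $\mathrm{out}(v)$, for $v\notin\{e_0,\dots,e_q\}$.
- The parent of $\mathrm{out}(e_{i-1})$ becomes $\mathrm{out}(e_i)$, for $1\le i\le q$.

At the end of the program, add fresh pairs of height $T$ until each forest has $r^{d-T}$ roots, for the least possible $d>T$. Identify the roots of each forest with the blocks of height $T$ in $\{0,\dots,r^d-1\}$. Recursively identify the children of a port with its $r$ sub-blocks.

The leaves of each forest now partition $\{0,\dots,r^d-1\}$. For every fresh pair, let $\pi$ map the input block onto the output block in increasing order. This defines a permutation. The marked packet is the single packet of the initial pair.

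**Correctness.** Let $S_0,\dots,S_{d-1}$ be any sets that satisfy (P). We prove the following invariant by induction on the instructions.

> Every prefix of the program, containing say $t$ sweeps, has an execution ending in a state $\mu$ such that, for every $v$, the packet of $S_t$ that starts in $\mathrm{in}(v)$ ends in $\mathrm{out}(\mu(v))$.

Every packet that starts in the input leaf of a fresh pair ends in its output leaf. This proves the invariant initially and after $\mathsf{new}$. The renaming proves it after $\mathsf{compose}$.

Consider a sweep at height $t$. For $v\in U$, let $P(v)$ be the packet of $S_t$ that starts in $\mathrm{in}(v)$. Call $v$ *chosen* if $P(v)\in S_{t+1}$. The element $k_0$ is chosen, since $P(k_0)$ is the marked packet. The element $e_0$ is not chosen, since $\mathrm{in}(e_0)$ and $\mathrm{in}(k_0)$ have the same parent.

Now look at the link of $u$. Each of its $r-1$ fresh pairs carries one packet of $S_t$. The packets of $S_t$ that end in its output parent are these $r-1$ together with $P(\mu^{-1}(u))$. The packets of $S_t$ that start in its input parent are the same $r-1$ together with $P(\lambda(u))$.

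By (P), exactly one packet of each of these two groups belongs to $S_{t+1}$. Hence
$$\mu^{-1}(u)\text{ is chosen}\iff\lambda(u)\text{ is chosen}.\tag{1}$$
If neither is chosen, then $S_{t+1}$ contains a packet that goes from the input parent of the link to its output parent.

For $u$ other than the $k_i$ and $e_i$, equation (1) says that $u$ has the same status as its predecessor on its cycle. By safety, a cycle contains at most one of the $k_i$ and $e_i$. So all elements of a cycle have the same status.

Applying (1) to $u=k_i$ now shows that $k_i$ and $k_{i+1}$ have the same status, and likewise for $e_i$ and $e_{i+1}$. Thus all cycles that meet $K$ are chosen, and no cycle that meets $E$ is chosen.

It remains to follow the packet of $S_{t+1}$ that starts in the new root $\mathrm{in}(v)$. There are two cases.

1. If $v$ is chosen, this packet is $P(v)$. Its end lies in the parent of the old $\mathrm{out}(\mu(v))$. Since $\mu(v)$ is chosen, it is none of the $e_i$, so that parent is the new $\mathrm{out}(\mu(v))$.
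2. If $v$ is not chosen, then $v=\lambda(u)$, where $u=e_{i-1}$ if $v=e_i$ and $u=v$ otherwise. The packet ends in the output parent of the link of $u$. In both situations this parent is the new $\mathrm{out}(v)$.

Chosen cycles are therefore kept and all others are erased. This is a legal outcome of the sweep, and the invariant follows.

**Space.** To find the block of a leaf, follow its ancestors through the rest of the program. It suffices to store the current name of the root and one base-$r$ digit for each sweep. To compute $\pi(i)$, try all fresh pairs until one is found whose input block contains $i$. This establishes the following lemma.

**Lemma 2.** *Given a safe cycle program of description length $\ell$ with $T$ sweeps, we can compute in space $O(T+\log\ell)$ a permutation $\pi$ of $r^d=O(r^T\ell)$ points with $d>T$, a marked packet, and blocks $\mathrm{in}(v),\mathrm{out}(v)$ of height $T$, with the following property. For any sets satisfying (P), some execution of the program has a final state $\mu$ such that, for every $v$, the packet of $S_T$ that starts in $\mathrm{in}(v)$ ends in $\mathrm{out}(\mu(v))$.*

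### 3.4 Evaluating a branching program

A *cell* is a set $\{u,v\}$ of two elements that $\mu$ maps to itself. It holds 1 if $\mu$ swaps the two elements and 0 if $\mu$ fixes them. Two $\mathsf{new}$ instructions create a cell holding 0. Composing with the transposition $(u\ v)$ negates the cell.

Suppose that we have a branching program and, for each of its arcs, a separate cell holding the truth value of that arc's label. Let $b$ be the output of the branching program. Our goal is to produce $h$ cells that hold $b$, for a given $h\ge1$, using two sweeps.

Assign one element of each arc's cell to the tail of the arc and the other to its head. Create one new element for each vertex, called its *anchor*. Also create $2h+1$ new elements
$$w_1,\ x_1,\ w_2,\ x_2,\ \dots,\ w_h,\ x_h,\ w_{h+1},$$
which we call the *probe*.

For each vertex, arrange its anchor and the elements assigned to it in a cycle. Insert the probe into the cycle of the start vertex, consecutively and in the order shown. Let $\beta$ be the product of these disjoint cycles, and let $W$ be the set of their elements. Execute $\mathsf{compose}(\beta)$.

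Before this instruction, $\mu$ acted on $W$ as a product of disjoint transpositions, one for each true arc. Every non-sink vertex has exactly one true outgoing arc, and the branching program is acyclic. The true arcs therefore form a forest with exactly two trees, rooted at *accept* and *reject*.

If $u$ and $v$ lie on different cycles of a permutation $\sigma$, then passing to $\sigma\circ(u\ v)$ merges these two cycles and changes no other. Apply this to $\beta$, adding the arcs of the forest one at a time. It follows that $\beta\mu$ has exactly two cycles on $W$, one for each tree. The probe lies on the cycle of *accept* if and only if $b=1$. Its elements are still consecutive, because $\mu$ fixed them.

Now sweep, with the anchor of *accept* in $K$ and the anchor of *reject* in $E$. The two anchors lie on different cycles, as safety requires. Afterwards there are two possibilities.

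- If $b=0$, every element of the probe is a fixed point.
- If $b=1$, the state has a cycle $(w_1\ x_1\ \dots\ w_h\ x_h\ w_{h+1}\ g_1\ \dots\ g_s)$. The elements $g_1,\dots,g_s$ depend on the input.

### 3.5 Copying the result

The bit $b$ is now stored in a single long cycle, together with elements that we cannot predict. One more sweep removes those elements and cuts the probe into separate cells.

Let $\gamma$ be the cycle given by $\gamma(w_{i+1})=w_i$ for $1\le i\le h$ and $\gamma(w_1)=w_{h+1}$. Execute $\mathsf{compose}(\gamma)$. The cycles that meet the probe are then
$$\begin{array}{ll}
(x_1),\ \dots,\ (x_h),\quad (w_{h+1}\ w_h\ \dots\ w_1)&\text{if }b=0,\\[2pt]
(w_1\ x_1),\ \dots,\ (w_h\ x_h),\quad (w_{h+1}\ g_1\ \dots\ g_s)&\text{if }b=1.
\end{array}$$
To check the second line, note that $w_i$ is mapped to $\gamma(x_i)=x_i$, that $x_i$ is mapped to $\gamma(w_{i+1})=w_i$, and that $g_s$ is mapped to $\gamma(w_1)=w_{h+1}$.

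In both cases the elements $x_1,\dots,x_h,w_{h+1}$ lie on distinct cycles. We may therefore sweep with $K=(x_1,\dots,x_h)$ and $E=(w_{h+1})$. After this sweep, each set $\{w_i,x_i\}$ with $i\le h$ is a cell holding $b$.

### 3.6 Iterating a logspace function

Let $F$ be a length-preserving logspace function, and let $y\in\{0,1\}^n$. Construct a branching program for each of the $n$ output bits of $F$. Let $h=n^{O(1)}$ be a positive upper bound on their total number of arcs. Our cycle program begins by creating $h$ cells for each bit of $y$, and then performs $m$ rounds.

In each round, every arc takes its own cell for the variable in its label, and negates the cell if the label is negative. We then apply Sections 3.4 and 3.5 to all $n$ branching programs together. They act on disjoint invariant sets, so they can share the same two sweeps.

The round ends with $h$ cells for each bit of the next iterate of $F$. All other elements form an invariant set. No later $\mathsf{compose}$ moves them and no later sweep lists them, so the adversary's choices on them do not matter.

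The program is thus safe, has $2m$ sweeps, and can be written down in space $O(\log(mn))$. Every execution ends with cells that hold the bits of $F^m(y)$.

Apply Lemma 2 to this program. The first $2m$ columns of a routing determine $S_{2m}$, and membership in this set can be tested in logspace by following packets through the switches. To read a final cell $\{u,v\}$, find the packet of $S_{2m}$ that starts in $\mathrm{in}(u)$ and test whether it ends in $\mathrm{out}(v)$. We arrive at our main simulation result.

**Theorem 1.** *Fix $r\ge2$ and a length-preserving logspace function $F$. Given $y\in\{0,1\}^n$ and $m\ge1$, we can construct in space $O(m+\log n)$ a permutation $\pi$ of $N=r^d\le2^{O(m)}n^{O(1)}$ points, with $d>2m$, that has the following property. Given in addition the first $2m$ columns of any routing of $\pi$ in $B_d$, we can compute $F^m(y)$ in space $O(m+\log n)$.*

## 4 The complexity of exact routing

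We say that routing is *hard* for a class if every language in the class can be decided as follows. A logspace machine produces one permutation, and a second logspace machine reads the original input together with an arbitrary routing of that permutation. We say that routing is *complete* if, in addition, there is a function returning valid routings whose output bits can be decided in the class.

**Theorem 2.** *For every fixed $r\ge2$, routing is hard for $\mathsf{AC}^1(\mathsf L)$, and hence for $\mathsf{NC}^2$. If $r$ is a power of two, routing is complete for $\mathsf{AC}^1(\mathsf L)$.*

For hardness, take $F$, $G$ and $m=O(\log|x|)$ from Lemma 1, and apply Theorem 1 to $y=G(x)$. The permutation has polynomial size, and both its construction and the decoding take logarithmic space.

For the upper bound, keep a string that holds $\pi$, the current level, and the subnetworks chosen so far for each packet. By Section 3.1, advancing all subnetworks by one level is a logspace function of this string. After $d-1=O(\log N)$ levels all paths are known, and one more logspace step gives any requested switch setting. These steps form a circuit of depth $O(\log N)$ with logspace gates. ∎

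**Corollary 1.** *Let $r$ be a power of two. Let $s$ be a nondecreasing function with $s(n)\ge\log n$ and $s(n^2)=O(s(n))$. Routing can be done in space $O(s(N))$ if and only if every language in $\mathsf{AC}^1(\mathsf L)$ can be decided in space $O(s(n))$. The same equivalence holds for time on each of the EREW, CREW and CRCW PRAMs.*

In one direction, compose the routing algorithm with the two logspace machines. The permutation has size $n^{O(1)}$, so this costs $O(s(n))$ space or parallel time.

In the other direction, each output bit of the looping algorithm can be computed within the stated bound. For space, compute the bits one after another. For time, copy the input in $O(\log N)$ steps and compute all bits in parallel. ∎

The first direction works for every $r\ge2$, and it also turns a bound of $o(\log^2N)$ into a bound of $o(\log^2n)$. This gives Table 1. Indeed, $\mathsf{NC}^2$ contains $\mathsf{NL}$, $\mathsf{AC}^1$, transitive closure and the integer determinant [7], and logarithmic time on a CRCW PRAM equals $\mathsf{AC}^1$ [18].

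Waksman's network [19] is obtained from the Beneš network by fixing some switches. Each of its routings is a routing of $B_d$, so the hardness applies to it as well.

## 5 The hardness of partial routing

**Theorem 3.** *Fix $r\ge2$ and $0<\delta<1$. Each of the following problems is hard for $\mathsf{AC}^1(\mathsf L)$:*

1. *finding the first $\lceil\delta\log_rN\rceil$ columns of some routing;*
2. *finding switch settings that deliver all but at most $N^{1-\delta}$ packets correctly.*

Let $\pi$ be the permutation of $M=r^d$ points used in Theorem 2. Put $N=r^{\lfloor d/\delta\rfloor+1}$, so that $M<N^\delta$ and $N=M^{O(1)}$. Let $\pi'$ consist of $N/M$ copies of $\pi$, that is, $\pi'(aM+i)=aM+\pi(i)$ for $0\le i<M$.

There are more than $N^{1-\delta}$ copies. In the second problem, some copy therefore has all its packets delivered correctly, and we can find it in logspace. In the first problem, the given columns extend to an exact routing, so any copy will do.

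In either case the full settings route some permutation that agrees with $\pi'$ on the selected copy. Define the sets $S_t$ for this routing using the marked packet of that copy, and intersect them with the copy. The copy is mapped onto itself, so the resulting sets satisfy (P) for $\pi$.

We can now decode as in Theorem 1. This reads only the first $2m<d<\delta\log_rN$ columns. ∎

The error bound in Theorem 3 cannot be raised much further. For $r=2$ and $0<\varepsilon<1/2$, a routine truncation of the looping algorithm delivers all but $\varepsilon N$ packets in time
$$O\bigl(\log N\cdot\log(\varepsilon^{-1}\log N)\cdot\log^*N\bigr)$$
on an EREW PRAM.

At each level, join two surviving packets if they share an input or output switch. The components of this graph are paths and even cycles. Let $j=\lceil\log(2d/\varepsilon)\rceil$, start with one-packet segments, and repeat the following step $j$ times. Find a maximal matching of adjacent segments in $O(\log^*N)$ time [6], merge the matched pairs, and attach each unmatched segment that has a neighbour to an adjacent pair.

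Afterwards every segment has at most $4^j$ packets. Every segment that is not a whole component has at least $2^j$ packets, and we discard its two end packets. The remaining components can be coloured alternately by pointer jumping in $O(j)$ time.

Over all levels we discard at most $2dN/2^j\le\varepsilon N$ packets. The other packets receive disjoint paths, and these extend to settings of all the switches.

## 6 Concluding Remarks

We have shown that the $\log N$ levels of the looping algorithm can simulate any $\Theta(\log N)$ consecutive logspace computations on $N^{\Omega(1)}$ bits, and that choosing a different routing does not avoid this. Any asymptotic improvement to its space or parallel time would carry over to all of $\mathsf{NC}^2$.

For switch sizes that are not powers of two we prove hardness but not completeness. A logspace algorithm for finding a perfect matching in an $r$-regular bipartite multigraph would close this gap.

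Our construction needs many levels of small switches. It says nothing beyond $\mathsf L$ about three-stage networks with large switches, where routing is the problem of edge-colouring a bipartite multigraph. It also produces highly structured permutations, and we do not know whether a uniformly random permutation can be routed in $o(\log^2N)$ space.
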